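\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\xz}{x_\mathrm{zpf}}
\newcommand{\sba}{\sigma_\mathrm{ba}}

\begin{document}

\title{Pulsed preparation and tomography of one mechanical mode among many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light pulse that probes a multimode mechanical resonator measures and kicks all modes at once. We determine theoretically how well one mode can nevertheless be prepared. Every protocol acting through the optically coupled coordinate leaves the mode with Gaussian noise, whose variance we give in closed form. For hot, closely spaced modes, coherent pulses approach this limit at any detection efficiency. For any number of weakly damped modes with distinct frequencies, suitably timed pulses prepare or read out any quadrature with exactly zero backaction error. For the parameters of a nanobeam experiment that reported a conditional width of 58 zero-point amplitudes $\xz$, we calculate a single-mode width of $13.6\xz$ and show that no protocol can go below $11.8\xz$.
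\end{abstract}

\maketitle

Measurement can prepare quantum states of a mechanical resonator that starts out hot. A pulse much shorter than the mechanical period records one quadrature and sends its backaction into the other \cite{Braginsky1978,Caves1980}, which makes both squeezing and state tomography possible \cite{Vanner2011,Vanner2013}. Real resonators, however, have many modes. Muhonen \textit{et al.}\ \cite{Muhonen2019} reached a single-pulse imprecision of $9\xz$ with a sliced nanobeam, yet a second mechanical mode held their conditional state at a width of $58\xz$.

Several remedies have been studied since. Unwanted modes can be weakened by design \cite{LaGala2022} or included in the filter of a continuous measurement \cite{Meng2022}. Two modes can be entangled by periodic pulse trains \cite{Brunelli2020} or, at particular frequency ratios, by two pulses \cite{Neveu2021}. Isolating one mode at generic frequencies is harder. Several pulses are needed to tell the modes apart, and each then sees the backaction of the earlier ones. Variational readout can subtract such backaction \cite{Vyatchanin1995,Miao2010}, but only to the extent that no light is lost.

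Nearby modes are also known to obstruct cooling \cite{Genes2008}. Darvishi and Rodr\'iguez-Lara recently bounded from below the larger of two unconditional occupations, under stationary or periodic linearized control \cite{Darvishi2026}. An occupation bound does not restrict a squeezed quadrature, and this one does not cover conditioning or post-selection.

In this work we derive a limit on single-mode state preparation that holds for every protocol, and construct pulse sequences that approach it. The sequences evade backaction through their timing alone, so optical loss does not spoil the cancellation. For two modes they give a variance linear in the thermal decoherence rate, where standard stroboscopic measurement gives at best its square root. All results are analytical, and we report no new measurements. Derivations are given in the Supplementary Information.

We consider $N$ modes with distinct frequencies $\omega_j$, damping rates $\Gamma_j=2\gamma_j$ and independent baths of occupation $n_j$, described by the usual thermal master equation as in Ref.~\cite{Brunelli2020}. The modes start in equilibrium. We write $a_j=x_j+ip_j$ in zero-point units, so that $[x_j,p_j]=2i$ and the ground state has unit variance. Each quadrature diffuses at the rate $D_j=(2n_j+1)\Gamma_j$. The light couples to the single coordinate
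\begin{equation}
q=\sum_j g_jx_j ,
\end{equation}
with real $g_j\neq0$ and $g_1=1$ for the mode of interest.

To find the limit, we let the apparatus do anything that depends on the mechanics only through $q$. This includes nonlinear transduction \cite{Clarke2023}, nonclassical light, detuned or multitone drives, adaptive measurement, feedback and post-selection. Some thermal fluctuations move mode 1 while the other modes cancel their effect on $q$. These can be neither detected nor counteracted. As a result, every conditional state of mode 1 has the form
\begin{equation}
\rho_1=\int\frac{d^2\beta}{2\pi V_*}\,e^{-|\beta|^2/2V_*}\,U(\beta)\rho'U^\dag(\beta),
\label{eq:channel}
\end{equation}
where $\rho'$ is a valid quantum state and $U(\beta)$ displaces $a_1$ by $\beta$. The added variance is
\begin{equation}
V_*=2n_1\left[1-\exp\left(-\int\frac{d\omega}{2\pi}\frac{S_1}{2n_1}\ln\frac{S}{S_1}\right)\right],
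\label{eq:floor}
\end{equation}
with $S_j=2n_j\Gamma_j/[(\omega-\omega_j)^2+\gamma_j^2]$ and $S=\sum_jg_j^2S_j$. For two modes split by $\delta\gg\Gamma_j$ this gives $V_*\simeq2|g_2|\sqrt{n_1\Gamma_1n_2\Gamma_2}/\delta$. For two modes with equal $g$, $n$ and $\Gamma$, which we call equal modes, it is exactly
\begin{equation}
V_*=\frac{2n\Gamma}{\Gamma+\sqrt{\delta^2+\Gamma^2}} .
\label{eq:floor2}
\end{equation}

By Eq.~(\ref{eq:channel}), every quadrature of mode 1 has variance at least $V_*$. If $V_*\geq1$ the mode cannot be squeezed. Its Wigner function is then also nonnegative, since smoothing by one unit of variance turns a Wigner function into a Husimi function \cite{Cahill1969}. The occupation is at least $V_*/2$. For equal modes this recovers the scale $n\Gamma/\delta$ of Ref.~\cite{Darvishi2026}, now for each mode separately and for arbitrary conditional states.

To approach the limit we need only coherent pulses and phase homodyne detection. We take the pulses to be instantaneous and the transduction to be linear. Pulse $k$ returns $P_k=q+\nu_k$ and changes each $p_j$ by $g_jF_k$. The known mean kick is subtracted. The noises $\nu_k$ and $F_k$ are uncorrelated, with widths $\sigma_m=1/\chi$ and $\sba=\chi/\sqrt{\eta_d}$, where $\chi$ is the measurement strength and $\eta_d$ the detection efficiency.

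Suppose we want to prepare the quadrature $Z=\re(z\cdot a)$ at $t=0$, where $z\cdot a=\sum_jz_ja_j$ and $|z|=1$. We send pulses at times $-s_k$ and estimate $Z$ by $\sum_kw_kP_k$ with real weights. The part of $Z$ not yet accounted for can be followed backward in time. It is described by a vector $z(s)$ that starts at $z$ and obeys
\begin{equation}
\frac{dz_j}{ds}=-(i\omega_j+\gamma_j)z_j,\qquad z\to z-w_kg\ \text{ at }s_k .
\label{eq:adjoint}
\end{equation}
With $A(s)=g\cdot z(s)$, the mean-square error is
\begin{eqnarray}
V&=&\sum_jD_j\int_0^\infty|z_j|^2ds+\sigma_m^2\sum_kw_k^2\nonumber\\
&&+\,\sba^2\sum_k[\im A(s_k)]^2 .
\label{eq:budget}
\end{eqnarray}
The conditional variance of $Z$ is at most $V$ for every outcome. The last term gives the timing rule: a pulse sent when $A$ is real causes no backaction error, however large its kick. The values of $q$ at the pulse times need not commute with one another.

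Pulses at such times always suffice to measure $Z$. The key fact is that $A(s)$ must keep crossing the real axis at a distance from the origin proportional to $|z(s)|$. We place a pulse at such a crossing, give it the weight $w_k=\mu A(s_k)/|g|^2$ with $0<\mu\leq1$, and repeat. After $K$ pulses,
\begin{equation}
V\leq\frac{\mu\sigma_m^2}{|g|^2}+\frac{\tau D_\mathrm{max}}{\mu}+(2n_\mathrm{max}+1)e^{-\mu K/K_0}.
\label{eq:general}
\end{equation}
This holds for every $Z$ and every $\eta_d$, provided all $\Gamma_j\leq\Gamma_0$. The positive constants $\tau$, $K_0$ and $\Gamma_0$ depend only on the frequencies and couplings. For $\mu=1$ the first term is the imprecision with which one pulse measures $q/|g|$. Every quadrature of every mode is therefore accessible with that same imprecision. A smaller $\mu$ lowers it further, at the cost of a longer sequence.

The thermal term can be brought down to the limit itself when the modes are closely spaced. Let the central frequency $\bar\omega$ grow at fixed $\omega_j-\bar\omega$, $g_j$, $\Gamma_j$, $n_j>0$ and $\eta_d>0$. For any $N$, the smallest variance $V_\mathrm{opt}$ that coherent pulses can give to a quadrature of mode 1 then obeys
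\begin{equation}
V_*\leq V_\mathrm{opt}\leq\left(1+\frac{1}{2n_\mathrm{min}}\right)V_*+o(1).
\label{eq:sharp}
\end{equation}
For hot, closely spaced modes, $V_*=1$ is thus the threshold for single-mode squeezing, whatever the detection efficiency.

For two equal modes there is a simple sequence that needs no limit in frequency. Let $\omega_{1,2}=\bar\omega\mp\delta/2$ with $\delta<\bar\omega$, and define $\epsilon=\pi\delta/(2\bar\omega)$ and $\lambda=\tan(\pi/4-\epsilon/2)$. To prepare $x_1$, we send a train at $s_k=(k+\frac12)\pi/\bar\omega$, $k=0,\dots,K$, with weights
\begin{eqnarray}
w_0&=&\tfrac12e^{-\gamma s_0}\left[\sin(\epsilon/2)-\lambda\cos(\epsilon/2)\right],\nonumber\\
w_{k\geq1}&=&e^{-\gamma s_k}\cos(\epsilon/2)\tan(\epsilon)\,(-\lambda)^k .
\label{eq:weights}
\end{eqnarray}
A closing pulse with weight $1/2$ follows at $t=0$, a quarter period after the train. The train is a two-mode backaction-evading measurement of a known type \cite{Tsang2012,Woolley2013,Brunelli2020}, weighted here to predict $x_1-x_2$ at $t=0$. The closing pulse supplies $x_1+x_2$ without disturbing that prediction. The backaction error vanishes exactly, and
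\begin{equation}
V\leq\frac{D}{\delta}\left(1+\frac{\pi\delta}{4\bar\omega}\right)+\frac{\sigma_m^2}{2}+(2n+1)e^{-2K\epsilon}.
\label{eq:two}
\end{equation}

This should be compared with standard stroboscopic squeezing \cite{Caves1980,Brunelli2020}, which uses identical pulses spaced by $\pi/\omega_1$. Their backaction spares $x_1$ but drives mode 2, which then contaminates the record. For $\Gamma\ll D\ll\delta\ll\omega_1$, any pulse strength and any processing of the phase record give, to leading order,
\begin{equation}
V\geq\eta_d^{-1/4}\sqrt{2D/\delta}.
\label{eq:strobo}
\end{equation}
At $D/\delta=0.01$ this caps the squeezing near 8.5~dB even with perfect detection. With strong pulses, Eq.~(\ref{eq:two}) gives close to 20~dB at any efficiency.

Tomography uses the same sequences reflected in time. For an arbitrary state at $t=0$, the weighted sum of later outcomes equals $Z$ plus independent Gaussian noise, up to a remainder that is exponentially small in $K$. For a sequence of duration $T\ll1/\Gamma_\mathrm{max}$, the noise variance is bounded by the first two terms of Eq.~(\ref{eq:general}) or (\ref{eq:two}), times $e^{\Gamma_\mathrm{max}T}\approx1$. Scanning the phase of $Z$ then gives the marginals of one mode while all the others stay hot.

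We now insert the nominal parameters of Ref.~\cite{Muhonen2019}: $n=2.1\times10^4$, $\Gamma/2\pi=400$~Hz, $\delta/2\pi=120$~kHz, $\bar\omega/2\pi=3.17$~MHz and $\sigma_m=9$. With $K=100$ the sequence lasts 16~$\mu$s, and the three terms of Eq.~(\ref{eq:two}) are 144.2, 40.5 and 0.3. Equation~(\ref{eq:floor2}) gives $V_*=139.5$. The best achievable single-mode width therefore lies between $11.8\xz$ and $13.6\xz$. Stronger pulses would close this gap to 2\%.

The reported $58\xz$ is a measured prediction error for $q$, which includes the verification step. The analogous figure here is the spread between preparing $x_1$ and reading it out half a period later, which is about $20\xz$. Our calculated widths refer to one quadrature, and they leave out detector offsets, finite pulse duration and frequency drift. They also assume that transduction is kept linear, which in that device required post-selection. The lower limit relies on none of these idealizations of the readout.

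These results separate what better optics can achieve from what requires better mechanics. Improved coupling alone would let the nanobeam of Ref.~\cite{Muhonen2019} squeeze its collective coordinate $q$. Squeezing an individual mode, or making its Wigner function negative, requires lowering $|g_2|\sqrt{n_1\Gamma_1n_2\Gamma_2}/\delta$ by a factor of at least about 140, or adding a probe that couples to a different combination of modes. This gives mechanical design \cite{LaGala2022} a figure of merit that no choice of protocol can circumvent. Once it is met, pulse timing is enough to squeeze the mode.

\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary Information}

\subsection{Thermal noise that no protocol can remove}

To derive Eq.~(\ref{eq:channel}), we treat thermal noise as a classical random process and grant the apparatus perfect knowledge of the part that reaches it. This step is in the spirit of the classical simulation method of quantum metrology \cite{Demkowicz2012}. Reference~\cite{Roda2026} uses the same step to bound the tracking of a classical signal masked by a nuisance process. Here it constrains the quantum state itself.

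Let the apparatus comprise all light fields, loss channels, detectors and controllers. With $b_j=a_j/2$ and $\hbar=1$, the joint state obeys
\begin{equation}
\dot\varrho=-i\Big[\sum_j\omega_jb_j^\dag b_j+H_\mathrm{app}(q,t),\varrho\Big]+\sum_j\Gamma_j\mathcal{D}[b_j]\varrho+\sum_jn_j\Gamma_j\big(\mathcal{D}[b_j]+\mathcal{D}[b_j^\dag]\big)\varrho .
\label{eq:master}
\end{equation}
Here $\mathcal{D}[b]\varrho=b\varrho b^\dag-\{b^\dag b,\varrho\}/2$, and $H_\mathrm{app}$ is any apparatus Hamiltonian that depends on $q$. The protocol starts at some negative time, with the modes thermal and uncorrelated with the apparatus, and ends at $t=0$. Any precooling through $q$ counts as part of the protocol.

The last sum in Eq.~(\ref{eq:master}) equals $-\sum_j(n_j\Gamma_j/4)\big([x_j,[x_j,\varrho]]+[p_j,[p_j,\varrho]]\big)$. This is the average effect of classical white-noise displacements with diffusion rate $2n_j\Gamma_j$ per quadrature. Likewise, the initial thermal state is a vacuum with a random displacement of variance $2n_j$ per quadrature. Let $\alpha_j(t)$ start at this random displacement and obey $\dot\alpha_j=-(i\omega_j+\gamma_j)\alpha_j+\text{noise}$. The $\alpha_j$ are independent, stationary, circular Gaussian processes, which we extend to all $t\leq0$. Define $B(t)=g\cdot\alpha(t)$.

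For one realization of the noise, write $\varrho=U(\alpha(t))\tilde\varrho\,U^\dag(\alpha(t))$, where $U$ now displaces all modes. The equation for $\alpha$ cancels the terms that this displacement generates from the free motion and from $\mathcal{D}[b_j]$. Hence $\tilde\varrho$ starts from the mechanical vacuum and obeys Eq.~(\ref{eq:master}) with $n_j=0$ and with $H_\mathrm{app}(q+\re B(t),t)$. It depends on the noise only through the history of $B$.

Let $E\geq0$ be the apparatus operator for any outcome or post-selection event. The unnormalized conditional mechanical state is
\begin{equation}
\rho_E=\mathbb{E}\left[U(\alpha(0))\,\sigma_E[B]\,U^\dag(\alpha(0))\right],\qquad \sigma_E[B]=\mathrm{Tr}_\mathrm{app}\big(E\tilde\varrho(0)\big)\geq0 ,
\end{equation}
where $\mathbb{E}$ averages over the noise. Split $\alpha(0)=\hat\alpha[B]+\beta$, where $\hat\alpha$ is the least-squares projection onto the closed complex span of $\{B(t):t\leq0\}$. All variables are jointly circular Gaussian, so $\beta$ is circular Gaussian and independent of $B$. Averaging over $B$ first gives
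\begin{equation}
\rho_E=\mathbb{E}_\beta\left[U(\beta)\rho_E'U^\dag(\beta)\right],\qquad \rho'_E=\mathbb{E}_B\left[U(\hat\alpha)\sigma_E[B]U^\dag(\hat\alpha)\right]\geq0 .
\end{equation}
Normalizing and tracing out the other modes gives Eq.~(\ref{eq:channel}), with $V_*=\mathbb{E}|\beta_1|^2/2$.

Evaluating $V_*$ is a classical filtering problem \cite{Wiener1949}, for which logarithmic error formulas are known \cite{Snyders1972}. We include the short calculation. The processes $\alpha_1/\sqrt2$ and $B/\sqrt2$ have spectra $S_1$ and $S$, and cross-spectrum $S_1$. Factor $S_1=|\Psi|^2$ and $S=|\Phi|^2$, where $\Psi=\sqrt{2n_1\Gamma_1}/(\omega-\omega_1+i\gamma_1)$ and the rational function $\Phi$ has all its poles and zeros in the lower half-plane. Wiener's solution reads
\begin{equation}
V_*=2n_1-\int\frac{d\omega}{2\pi}\left|\left[\Psi\,(\Psi/\Phi)^*\right]_+\right|^2 ,
\end{equation}
where $[\,\cdot\,]_+$ keeps the partial fractions with poles in the lower half-plane. The only such pole is that of $\Psi$, so
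\begin{equation}
V_*=2n_1\left[1-\left|(\Psi/\Phi)(\omega_1+i\gamma_1)\right|^2\right].
\label{eq:residue}
\end{equation}
The function $\ln|\Psi/\Phi|^2$ is harmonic and bounded in the upper half-plane. Its Poisson integral at $\omega_1+i\gamma_1$ has the kernel $S_1/(4\pi n_1)$, which gives Eq.~(\ref{eq:floor}).

For two modes, let $f=n_1\Gamma_1/(n_1\Gamma_1+g_2^2n_2\Gamma_2)$. The zero of $\Phi$ lies at $f\omega_2+(1-f)\omega_1-i\Lambda$, with $\Lambda^2=f(1-f)\delta^2+f\gamma_2^2+(1-f)\gamma_1^2$. Equation~(\ref{eq:residue}) becomes
\begin{equation}
V_*=2n_1\left[1-\frac{f\,[\delta^2+(\gamma_1+\gamma_2)^2]}{f^2\delta^2+(\gamma_1+\Lambda)^2}\right].
\end{equation}
To first order in $\Gamma_j/\delta$ at fixed $f$, this is $2n_1\Gamma_1\sqrt{(1-f)/f}/\delta$, as quoted in the main text. For $f=1/2$ and equal damping it is $2n\gamma/(\gamma+\Lambda)$, which is Eq.~(\ref{eq:floor2}).

\subsection{Error of a general pulse sequence}

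Between pulses, the Heisenberg equations are $\dot a_j=-(i\omega_j+\gamma_j)a_j+\xi_j$. The two Hermitian components of $\xi_j$ are uncorrelated white noises of symmetrized strength $D_j$. If $z(s)$ obeys Eq.~(\ref{eq:adjoint}), then $\re[z(-t)\cdot a(t)]$ changes between pulses only through $\re(z\cdot\xi)$. A pulse takes $a$ to $a+igF_k$, and
\begin{equation}
\re\left[z\cdot(a+igF_k)\right]=\re\left[(z-w_kg)\cdot a\right]+w_kq-F_k\,\im A(s_k).
\end{equation}
Since $w_k$ is real, $\im A$ is the same on both sides of the jump. Adding up all contributions back to $t=-\infty$, which accounts for the initial thermal state, gives the operator identity
\begin{equation}
Z-\sum_kw_kP_k=\int_0^\infty\re\left[z(s)\cdot\xi(-s)\right]ds-\sum_kw_k\nu_k-\sum_kF_k\,\im A(s_k).
\label{eq:identity}
\end{equation}
Its mean square is Eq.~(\ref{eq:budget}). The recorded outputs commute with each other and with $Z$, and all are jointly Gaussian. The conditional variance is therefore independent of the outcomes and equals the minimum of $V$ over the weights.

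\subsection{Exact backaction evasion for any number of modes}

Let $\omega_0$ be the lowest mode frequency and $L=(2N+7)\pi/\omega_0$. We first show that there are $c>0$ and $\Gamma_0>0$ with the following property. If all $\Gamma_j\leq\Gamma_0$, then for every $z$ the freely evolving function
\begin{equation}
A(s)=\sum_jg_jz_je^{-(i\omega_j+\gamma_j)s}
\end{equation}
takes a real value $A(s)\geq c|z|$ at some $s\in[\pi/\omega_0,L]$.

Start with $\gamma_j=0$ and a fixed unit vector $z$, and continue $A$ to complex $s$. Call the nonzero term of lowest frequency the leading term. Choose $s_a\in[\pi,2\pi]/\omega_0$ and $s_b\in[(2N+6)\pi,(2N+7)\pi]/\omega_0$ at which the leading term is not real. Consider the rectangle $s_a\leq\re s\leq s_b$, $-Y\leq\im s\leq0$. Take $Y$ so large that, on the bottom edge, the modulus $M$ of the leading term exceeds twice the summed moduli of the other terms.

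On a vertical edge $s=s_{a,b}-iy$, $\im A$ is a nonzero real combination of the $N$ functions $e^{-\omega_jy}$. By Rolle's theorem it has at most $N-1$ zeros. On the top edge, $\im A$ is analytic and not identically zero, because the $\omega_j$ are distinct and positive. It therefore has finitely many zeros there. We can thus choose $0<r<M/2$ such that $A-r$ does not vanish on the boundary.

Along the bottom edge, from left to right, $A-r$ equals the leading term times a factor with positive real part. Its argument changes by at most $-\omega_0(s_b-s_a)+\pi\leq-(2N+3)\pi$. Each vertical edge splits into at most $N$ pieces on which $A-r$ stays in one half-plane, so the argument changes there by at most $N\pi$ in magnitude. By the argument principle, the total counterclockwise change is nonnegative. Along the top edge, from $s_a$ to $s_b$, we therefore have
\begin{equation}
\Delta\arg(A-r)\leq-(2N+3)\pi+2N\pi=-3\pi .
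\end{equation}
Under small enough changes of $z$ and the $\gamma_j$, $A-r$ remains nonzero on $[s_a,s_b]$ and its argument still falls by more than $2\pi$. It must then cross the positive real axis, where $A>r$. Finitely many such neighborhoods cover the unit sphere of $z$. Taking the smallest $r$ and the smallest allowed damping among them gives $c$ and $\Gamma_0$. The property extends to all $z$ by linearity.

We now build the sequence. Let $z^{(k)}$ be the vector just after the $k$th jump, with $z^{(0)}=z$. The property above gives a next time $s_k$, at most $L$ further on, at which $A_k=A(s_k)$ is real and $A_k\geq c|z^{(k-1)}|$. The backaction term of Eq.~(\ref{eq:budget}) thus vanishes. Free evolution does not increase $|z|$, so the weight $w_k=\mu A_k/|g|^2$ gives
\begin{equation}
|z^{(k)}|^2\leq|z^{(k-1)}|^2-\mu(2-\mu)\frac{A_k^2}{|g|^2}\leq|z^{(k-1)}|^2-\frac{|g|^2w_k^2}{\mu}.
\end{equation}
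Summing over $k$ yields $\sum_kw_k^2\leq\mu/|g|^2$. The same inequality yields $|z^{(k)}|^2\leq(1-\mu/K_0)^k$ with $K_0=|g|^2/c^2$. Up to the last jump, $\int|z|^2ds\leq LK_0/\mu$. Beyond it, the thermal term contributes $\sum_j(2n_j+1)|z_j^{(K)}|^2$. This proves Eq.~(\ref{eq:general}) with $\tau=LK_0$. The constants come from a compactness argument and are not explicit. For a given device, the pulse times are found by locating zeros of $\im A$, and Eq.~(\ref{eq:budget}) then gives the exact error.

\subsection{Reaching the limit with closely spaced modes}

The lower bound in Eq.~(\ref{eq:sharp}) follows from Eq.~(\ref{eq:channel}). For the upper bound, use the rotating vector $\zeta(s)=e^{i\bar\omega s}z(s)$, whose free evolution does not depend on $\bar\omega$.

By definition, $V_*$ is half the least mean-square error in estimating $z\cdot\alpha(0)$ from the past of $B$, where $z$ is a unit vector supported on mode 1. Finite sums $\sum_mc_me^{-i\bar\omega s_m}B(-s_m)$ with complex $c_m$ are dense among such estimates. The calculation leading to Eq.~(\ref{eq:identity}) then gives
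\begin{equation}
V_*=\inf\sum_j2n_j\Gamma_j\int_0^\infty|\zeta_j|^2ds ,
\end{equation}
where the infimum runs over finitely many complex jumps $\zeta\to\zeta-c_mg$ at distinct times $s_m\geq0$. Fix $\varepsilon_0>0$. We can choose such jumps, independently of $\bar\omega$, so that
\begin{equation}
\sum_jD_j\int_0^\infty|\zeta_j|^2ds\leq\left(1+\frac1{2n_\mathrm{min}}\right)V_*+\varepsilon_0 .
\label{eq:ideal}
\end{equation}

A pulse of real weight $w$ at time $s$ makes a jump with coefficient $we^{i\bar\omega s}$. Any complex jump can therefore be made by waiting at most one period, but in general it would violate the timing rule. We avoid this by splitting each jump in two,
\begin{equation}
c_m=c_m'+c_m'',\qquad c_m'=\frac{g\cdot\zeta(s_m^-)}{|g|^2},
\end{equation}
where $\zeta(s_m^-)$ is the ideal trajectory just before the jump. We realize $c_m'$ within one period after $s_m$, and $c_m''$ within one period after that. Jumps of size zero are omitted.

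Each jump is delayed by at most $4\pi/\bar\omega$. By linearity, the actual trajectory differs from the ideal one by $O(1/\bar\omega)$, with an exponentially decaying tail. The exceptions are finitely many intervals of length $4\pi/\bar\omega$, on which it stays bounded. The thermal term is thus within $O(1/\bar\omega)$ of the left side of Eq.~(\ref{eq:ideal}).

At the first pulse of a pair, $e^{i\bar\omega s}=c_m'/|c_m'|$, so $A=|g|^2|c_m'|+O(1/\bar\omega)$ is nearly real. That jump reduces $g\cdot\zeta$ to $O(1/\bar\omega)$, so $A=O(1/\bar\omega)$ on arrival at the second pulse, whatever its phase. Hence $\im A=O(1/\bar\omega)$ at every pulse, while the weights do not depend on $\bar\omega$. Equation~(\ref{eq:budget}) gives
\begin{equation}
V\leq\left(1+\frac1{2n_\mathrm{min}}\right)V_*+\varepsilon_0+\frac{C_1}{\bar\omega}+\frac{C_2}{\chi^2}+\frac{C_3\chi^2}{\eta_d\bar\omega^2},
\end{equation}
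with constants independent of $\bar\omega$, $\chi$ and $\eta_d$. For $\chi^2\propto\bar\omega$ the last three terms vanish as $\bar\omega\to\infty$. Since $\varepsilon_0$ was arbitrary, Eq.~(\ref{eq:sharp}) follows.

\subsection{Details of the two-mode sequence}

Here $g=(1,1)$ and $z=(1,0)$. The closing pulse, at $s=0$, has $A=1$ and takes $z$ to $(1,-1)/2$. From there on we write
\begin{equation}
z_1=\tfrac12e^{-(i\bar\omega+\gamma)s}(u+iv),\qquad z_2=-\tfrac12e^{-(i\bar\omega+\gamma)s}(u-iv),
\end{equation}
with real $u,v$ and initially $u+iv=1$. Free evolution rotates $u+iv$ counterclockwise at the rate $\delta/2$, that is, by $\epsilon$ per half period $h=\pi/\bar\omega$.

At $s_k=(k+\frac12)h$ we have $e^{-i\bar\omega s_k}=-i(-1)^k$. Hence $A(s_k)=(-1)^ke^{-\gamma s_k}v$ is real, and there is no backaction error. A jump preserves the form above. It leaves $u$ unchanged and shifts $v$ by $\Delta v_k$, where
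\begin{equation}
w_k=-\tfrac12(-1)^ke^{-\gamma s_k}\Delta v_k .
\end{equation}
We let each jump reset the argument of $u+iv$ to $\theta=\pi/4-\epsilon/2$, so that $v=\lambda u$. By the next pulse the argument has grown to $\theta+\epsilon=\pi/2-\theta$. At that point $u$ has shrunk by the factor $\lambda$, and $v=u/\lambda$. Therefore
\begin{equation}
u_k=\lambda^k\cos\frac\epsilon2,\qquad \Delta v_0=\lambda\cos\frac\epsilon2-\sin\frac\epsilon2,\qquad \Delta v_{k\geq1}=\left(\lambda-\frac1\lambda\right)u_k=-2u_k\tan\epsilon .
\end{equation}
These are the weights of Eq.~(\ref{eq:weights}). Including the closing pulse, their squares sum to at most
\begin{equation}
\frac14\left[1+\Delta v_0^2+(1-\lambda^2)\cos^2\frac\epsilon2\right]=\frac{2-\lambda\sin\epsilon}{4}\leq\frac12 .
\end{equation}

After jump $k$, the quantity $R_k^2=u^2+v^2=u_k^2/\cos^2\theta$ stays constant until the next pulse. Its sum over all $k\geq0$ is $\cos^2(\epsilon/2)/\cos2\theta=\frac12\cot(\epsilon/2)$. Since $|z|^2\leq(u^2+v^2)/2$ and $h=2\epsilon/\delta$, the thermal term up to $s_K$ is at most
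\begin{equation}
\frac D2\left(\frac h2+h\sum_kR_k^2\right)=\frac D\delta\,\frac\epsilon2\left(1+\cot\frac\epsilon2\right)\leq\frac D\delta\left(1+\frac\epsilon2\right).
\end{equation}
The rest of the thermal term is at most $DR_K^2/(2\Gamma)\leq(2n+1)\lambda^{2K}$, because $\cos^2\theta\geq1/2$. Finally $\lambda=[1-\tan(\epsilon/2)]/[1+\tan(\epsilon/2)]\leq e^{-\epsilon}$, which proves Eq.~(\ref{eq:two}).

\subsection{Limit of standard stroboscopic measurement}

Take two equal modes, the target $x_1$, and identical pulses at $s_k=kh$ for $k\geq0$. Now $h=\pi/\omega_1$, and we set $\phi=\delta h<\pi$. Let $u_k$ be $(-1)^kz_1$ just after jump $k$, and let $y_k$ be $(-1)^kz_2$ just before it. For $\Gamma\to0$ at fixed $D$,
\begin{equation}
u_k=u_{k-1}-(-1)^kw_k,\qquad y_{k+1}=e^{-i\phi}\left[y_k-(-1)^kw_k\right],
\end{equation}
with $u_{-1}=1$ and $y_0=0$. The $u_k$ are real, so $|\im A(s_k)|=|\im y_k|$. For any $0<r<1$, define $W=\sum_k(-r)^kw_k$. Summing the recursions gives
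\begin{equation}
\sum_kr^ku_k=\frac{1-W}{1-r},\qquad\sum_kr^k\,\im y_k=GW,\qquad G=\frac{r\sin\phi}{|1-re^{-i\phi}|^2}.
\end{equation}
We apply the Cauchy--Schwarz inequality $\sum_kX_k^2\geq(1-r^2)(\sum_kr^kX_k)^2$ to each term of Eq.~(\ref{eq:budget}), and drop the thermal noise of mode 2. Using $\sigma_m^2+G^2\sba^2\geq2G/\sqrt{\eta_d}$, we find for all weights and all $\chi$
\begin{equation}
V\geq J_1(1-W)^2+J_2W^2\geq\frac{J_1J_2}{J_1+J_2},\qquad J_1=Dh\frac{1+r}{1-r},\qquad J_2=\frac{2(1-r^2)G}{\sqrt{\eta_d}} .
\end{equation}
Finite damping replaces $r$ by $re^{-\gamma h}$ in the factors $1/(1-r)$ and $G$ of the two sums, and $Dh$ by $D(1-e^{-\Gamma h})/\Gamma$. The limit $\Gamma\to0$ of the bound is therefore uniform in the weights.

Choose $r$ such that $J_1=J_2$. As $D\to0$ we have $r\to1$ and $G\to\frac12\cot(\phi/2)$, so
\begin{equation}
V\geq[1-o(1)]\,\eta_d^{-1/4}\sqrt{Dh\cot(\phi/2)} .
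\end{equation}
For $\delta\ll\omega_1$, $h\cot(\phi/2)\simeq2/\delta$, which gives Eq.~(\ref{eq:strobo}).

\subsection{Tomography sequences}

For pulses at times $0\leq t_k\leq T$, let $z(t)$ obey $\dot z_j=(i\omega_j+\gamma_j)z_j$, with jumps $z\to z-w_kg$ at times when $g\cdot z$ is real. The steps leading to Eq.~(\ref{eq:identity}) now give
\begin{equation}
\sum_kw_kP_k=Z+\int_0^T\re\left[z(t)\cdot\xi(t)\right]dt+\sum_kw_k\nu_k-\re\left[z(T)\cdot a(T)\right].
\end{equation}
The second and third terms are Gaussian and independent of the state at $t=0$.

The vector $e^{-\Gamma_\mathrm{max}t/2}z^*(t)$ obeys Eq.~(\ref{eq:adjoint}) with damping rates $\Gamma_\mathrm{max}-\Gamma_j\in[0,\Gamma_\mathrm{max}]$ and weights $e^{-\Gamma_\mathrm{max}t_k/2}w_k$. The constructions behind Eqs.~(\ref{eq:general}) and (\ref{eq:two}) apply to it unchanged. The Gaussian noise therefore has a variance of at most $e^{\Gamma_\mathrm{max}T}$ times the first two terms of the corresponding equation. The coefficient of the remainder satisfies $|z(T)|^2\leq e^{\Gamma_\mathrm{max}T}e^{-\mu K/K_0}$ or $|z(T)|^2\leq e^{\Gamma T}e^{-2K\epsilon}$, respectively.

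For the nanobeam parameters, $e^{\Gamma T}=1.04$. Preparation contributes a variance of at most 185, half a period of free diffusion adds $D\pi/\omega_1=17$, and readout adds about 193. The total corresponds to the spread of about $20\xz$ quoted in the main text.

\end{document}
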